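\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Non-colliding Brownian Particles]{Non-colliding Brownian
Particles,\\ One Particle at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Start $n$ independent Brownian particles at distinct points of the line.
Grabiner proved that their chance of avoiding one another until time $t$
is asymptotic to $t^{-n(n-1)/4}$ times an explicit polynomial in the
starting points.  We give a short proof, with the constant in closed
form, from the strong Markov property, Taylor's theorem, and a single
one-dimensional integral.  It uses no determinants, Pfaffians, Schur
functions, or Selberg--Mehta integrals.  The constant is found by moving
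one particle away from the others.  The method also gives the limiting
distribution of the surviving particles, and the corresponding results
for the Weyl chambers of $B_n$ and $D_n$.
\end{abstract}
\maketitle

\section{Introduction}

Start $n$ independent standard Brownian particles at points
$x_1>\cdots>x_n$, and let $T$ be the first time that two of them meet.
Write $\Delta_n(x)=\prod_{i<j}(x_i-x_j)$.  The following two results are
due to Grabiner~\cite{grabiner}.  Our main purpose is to give a simple
proof of the first.

\begin{thm}\label{main}
For any starting positions, as $t\to\infty$,
\[
\Prob_x(T>t)=c_n\,\Delta_n(x)\,t^{-n(n-1)/4}\bigl(1+O(1/t)\bigr),
\]
where\footnote{The constant displayed in the 1997 preprint
of~\cite{grabiner} has a misprint.  It agrees with $c_n$ once its factor
$(2\pi)^{n/2}$ is read as $(2\pi)^{-n/2}/n!$.}
\[
c_n=\prod_{k=1}^{n-1}\frac{1}{2^k\,\Gamma(1+k/2)}.
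\]
\end{thm}

\begin{thm}\label{radial}
Conditionally on $T>t$, the length of the vector of positions at time
$t$, divided by $\sqrt t$, converges in total variation to the length of
a standard normal vector in $n(n+1)/2$ dimensions.
\end{thm}

The particles form a Brownian motion in the Weyl chamber of $A_{n-1}$,
and $T$ is its exit time.  Grabiner also treats the chambers of $B_n$
and $D_n$, where the probability has order $t^{-n^2/2}$ and
$t^{-n(n-1)/2}$.  We prove both theorems in those cases too, with their
constants.  We do not revisit the part of~\cite{grabiner} on Dyson's
process.

The exponent in Theorem~\ref{main} goes back to Fisher's work on vicious
walkers~\cite{fisher}.  DeBlassie~\cite{deblassie} obtains a power law
for general cones from an eigenfunction expansion.  For Weyl chambers,
the usual starting point is the reflection principle of Karlin and
McGregor~\cite{KM}, extended to reflection groups by Gessel and
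Zeilberger~\cite{GZ} and Biane~\cite{biane}.  It gives the density of
the surviving particles as a determinant.  Grabiner,
Pucha{\l}a~\cite{puchala}, and Katori and Tanemura~\cite{KT} expand this
determinant by means of Schur functions, and integrate over the chamber.
The constant then appears as a multiple of Mehta's integral
$\int_{\R^n}|\Delta_n(z)|e^{-|z|^2/2}\,dz$.

Evaluating that integral is a separate theorem.  It can be deduced from
Selberg's integral (see~\cite{FW}), for which Anderson~\cite{anderson}
gave an induction on $n$ using a second multiple integral.  It can also
be obtained from de Bruijn's Pfaffian identity~\cite{debruijn}, or by
Nicolaescu's induction~\cite{nicolaescu}, which uses the Kac--Rice
formula.

Another route writes $\Prob_x(T>t)$ as a Pfaffian of two-particle
probabilities, with separate forms for even and odd $n$;
see~\cite{KT}, and Doumerc and O'Connell~\cite{DO}, who also prove the
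asymptotic formula.  Lukins, Tribe and Zaboronski~\cite{LTZ} point out
that $\Delta_n$ factors out of the Taylor series of this Pfaffian, and
refer to~\cite{grabiner} for the constant.

Our three lemmas are elementary forms of these known ideas, and we prove
each directly.  Lemma~\ref{reflect} is the reflection principle.
Lemma~\ref{taylor} is the classical divisibility of antisymmetric
polynomials.  Lemma~\ref{add} corresponds to expanding the Pfaffian along
a row; for three particles it is a formula of O'Connell and
Unwin~\cite{OU}.  The step that we have not found elsewhere is the
evaluation of the constant.  Put $n$ particles together at the origin
and one more at $y$.  The derivative in $y$ of the normalized survival
probability is $e^{-y^2/4}$ times a polynomial of degree at most $n-1$.
Antisymmetry makes it vanish to order $n-1$ at $y=0$, so the polynomial
is a monomial.  One integration then gives $c_n/c_{n+1}$.

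Section~2 fixes the notation, and Section~3 proves the lemmas.
Theorem~\ref{main} is proved in Sections~\ref{powersec}
and~\ref{constsec}.  The rest of Section~4 contains Theorem~\ref{radial}
and the results for $B_n$ and $D_n$, and Section~5 raises two questions.

\section{Definitions}

We consider the following reflection groups $W$ on $\R^n$.  For
Theorem~\ref{main}, only the first row is needed.
\[
\begin{array}{c|c|c|c}
W&\text{chamber }C&h(x)&\rho\\ \hline
A_{n-1}&x_1>\cdots>x_n&\Delta_n(x)&(n-1,\ldots,1,0)\\
B_n&x_1>\cdots>x_n>0&x_1\cdots x_n\,\Delta_n(x^2)&(2n-1,\ldots,3,1)\\
D_n&x_1>\cdots>x_{n-1}>|x_n|&\Delta_n(x^2)&(2n-2,\ldots,2,0)
\end{array}
\]
Here $x^2=(x_1^2,\ldots,x_n^2)$, and $n\ge2$ for $D_n$.  The polynomial
$h$ is positive on $C$, and has one linear factor for each
\emph{mirror}, that is, each hyperplane fixed by a reflection in $W$.
Its degree $m$ is $n(n-1)/2$, $n^2$ or $n(n-1)$, respectively.  The
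monomial $x^\rho=\prod x_i^{\rho_i}$ occurs in $h$ with coefficient~1.
We write $[x^\rho]v$ for the coefficient of $x^\rho$ in the Taylor
series of $v$ at $0$, and $\rho!=\prod\rho_i!$.

A function is \emph{antisymmetric} if every reflection in $W$ changes
its sign.  Such a function vanishes on the mirrors, and so on the
boundary of $C$.  Both $h$ and $s=\sgn h$ are antisymmetric.

Let $X_t$ be standard Brownian motion started at $x\in C$, and $T$ its
exit time from $C$.  Let $G_0,G_1,\ldots$ be independent standard normal
variables, and $G=(G_1,\ldots,G_n)$.  For all $x\in\R^n$, define
\[
u(x)=\E\,s(x+G),\qquad c=[x^\rho]u.
\]
The function $u$ is antisymmetric, and it is smooth because it is the
convolution of a bounded function with a Gaussian.  For $A_{n-1}$ we
write $s_n$, $u_n$ and $c_n$; we will show that this $c_n$ has the value
in Theorem~\ref{main}.  Empty products are~1, so $u_0=u_1=1$ and
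$c_1=1$.

\section{The formulas}

\begin{lemma}\label{reflect}
If $g$ is bounded, measurable and antisymmetric, then
\[
\E_x[g(X_t);\,T>t]=\E\,g(x+\sqrt t\,G).
\]
\end{lemma}

\begin{proof}
The function $v(r,z)=\E\,g(z+\sqrt r\,G)$ is antisymmetric in $z$, so it
vanishes for $z$ on the boundary of $C$.  By the strong Markov property,
$\E_x[g(X_t);\,T\le t]=\E_x[v(t-T,X_T);\,T\le t]=0$.
\end{proof}

\begin{lemma}\label{taylor}
If $v$ is smooth and antisymmetric near $0$, its Taylor series has no
terms of degree less than $m$, and its part of degree $m$ is
$([x^\rho]v)\,h$.
\end{lemma}

\begin{proof}
Each homogeneous part of the series is an antisymmetric polynomial.  It
vanishes on all $m$ mirrors, and is therefore divisible by $h$.  In
degree $m$ the quotient is a constant, which we read off from the
coefficient of $x^\rho$.
\end{proof}

The last lemma describes the effect of adding a particle.  Let
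$Q(y)=\Prob(G_1-G_0>y)$, and let $\hat x_i$ be the vector $x$ with its
$i$th coordinate removed.

\begin{lemma}\label{add}
For $n\ge1$, $y\in\R$ and $x\in\R^n$,
\begin{equation}\label{addeq}
u_{n+1}(y,x)=u_n(x)+2\sum_{i=1}^n(-1)^i\,Q(y-x_i)\,u_{n-1}(\hat x_i).
\end{equation}
\end{lemma}

\begin{proof}
For distinct real numbers $w,z_1,\ldots,z_n$, we claim that
\[
s_{n+1}(w,z)=s_n(z)
 +2\sum_{i=1}^n(-1)^i\,\mathbf 1_{\{w<z_i\}}\,s_{n-1}(\hat z_i).
\]
Both sides are step functions of $w$, equal to $s_n(z)$ for large $w$.
When $w$ is just above $z_i$, the left side is
\[
s_n(z)\prod_{j\ne i}\sgn(z_i-z_j)=(-1)^{i-1}s_{n-1}(\hat z_i),
\]
and it changes sign as $w$ passes below $z_i$.  The two sides thus have
the same jumps, which proves the claim.  Now put $w=y+G_0$ and $z=x+G$,
and take expectations.  The event $w<z_i$ has probability $Q(y-x_i)$,
and is independent of $\hat z_i$.
\end{proof}

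\section{Asymptotics}

\subsection{The power of $t$}\label{powersec}

Since $s=1$ on $C$, Lemma~\ref{reflect} with $g=s$ gives
$\Prob_x(T>t)=u(x/\sqrt t)$.  By Lemma~\ref{taylor}, the Taylor series
of $u$ begins with $c\,h$.  It has no part of degree $m+1$, because
$u(-x)=(-1)^mu(x)$.  Hence
\begin{equation}\label{asymp}
\Prob_x(T>t)=c\,h(x)\,t^{-m/2}+O(t^{-m/2-1}).
\end{equation}
For Theorem~\ref{main}, it remains to compute $c_n$.

\subsection{The constant for $A_{n-1}$}\label{constsec}

Let $n\ge1$ and $\rho=(n-1,\ldots,0)$, and define
\[
f(y)=[x^\rho]\,u_{n+1}(y,x).
\]
By Lemma~\ref{taylor} in $n+1$ variables, the coefficient of $y^kx^\rho$
in $u_{n+1}$ is zero for $k<n$.  For $k=n$, it is $c_{n+1}$ by
definition.  Thus
\begin{equation}\label{near}
f(0)=0,\qquad f'(y)=n\,c_{n+1}\,y^{n-1}+O(y^n)\quad\text{as }y\to0.
\end{equation}

Next take the coefficient of $x^\rho$ in~\eqref{addeq}.  The exponent of
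$x_i$ in $x^\rho$ is $n-i$, and $u_{n-1}(\hat x_i)$ involves neither
$x_i$ nor $y$.  So
\begin{equation}\label{far}
f(y)=c_n+\sum_{i=1}^n b_i\,Q^{(n-i)}(y)
\end{equation}
for some constants $b_i$, whose values we do not need.

Since $Q(\infty)=0$ and $Q'(y)$ is a constant multiple of $e^{-y^2/4}$,
formula~\eqref{far} shows that $f(\infty)=c_n$, and that $f'(y)$ is
$e^{-y^2/4}$ times a polynomial of degree at most $n-1$.
By~\eqref{near}, this polynomial can only be $n\,c_{n+1}\,y^{n-1}$.
Therefore
\[
c_n=\int_0^\infty f'(y)\,dy
   =n\,c_{n+1}\int_0^\infty y^{n-1}e^{-y^2/4}\,dy
   =2^n\,\Gamma(1+n/2)\,c_{n+1}.
\]
Together with $c_1=1$ and~\eqref{asymp}, this proves
Theorem~\ref{main}.\qed

\subsection{The distribution given no collision}\label{distsec}

We prove Theorem~\ref{radial} in the following more general form.

\begin{thm}\label{limit}
For each of the three groups, the law of $X_t/\sqrt t$ given $T>t$ is
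within $O(t^{-1/2})$, in total variation, of the law on $C$ with density
proportional to $h(z)e^{-|z|^2/2}$.  Under the latter law, $|z|$ is
distributed as the length of a standard normal vector in $n+m$
dimensions.
\end{thm}

\begin{proof}
Let $F$ be a measurable function on $C$ with $|F|\le1$.  Extend it to a
$W$-invariant function, zero on the mirrors, and put
\[
u_F(x)=\E\,(sF)(x+G)=e^{-|x|^2/2}\,\E\bigl[(sF)(G)\,e^{x\cdot G}\bigr].
\]
The derivatives of $u_F$ are bounded by the $L^1$ norms of the
corresponding derivatives of the Gaussian density.  So
Lemma~\ref{taylor} gives $u_F(x)=c(F)h(x)+O(|x|^{m+1})$, uniformly in
$F$.  The factor $e^{-|x|^2/2}$ does not affect the part of degree $m$,
and thus
\begin{equation}\label{moment}
c(F)=\frac{\E[(sF)(G)\,G^\rho]}{\rho!}
    =\frac{\E[F(G)\,|h(G)|]}{n!\,\rho!}.
\end{equation}
For the second equality, average over permutations of the coordinates of
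$G$, and use Vandermonde's identity
$\sum_{\sigma\in S_n}\sgn(\sigma)(\sigma z)^\rho=h(z)$.  In particular,
$c=c(1)>0$.  By Lemma~\ref{reflect},
\[
\E_x\bigl[F(X_t/\sqrt t)\bigm|T>t\bigr]
 =\frac{u_F(x/\sqrt t)}{u(x/\sqrt t)}
 =\frac{\E[F(G)\,|h(G)|]}{\E|h(G)|}+O(t^{-1/2}),
\]
uniformly in $F$.  This is the first assertion.  Since $h$ is
homogeneous of degree $m$, the limiting radius has density proportional
to $r^{n+m-1}e^{-r^2/2}$, which is the second.
\end{proof}

\subsection{The constants for $B_n$ and $D_n$}

\begin{thm}\label{BD}
The constant $c$ in~\eqref{asymp} is
\[
\Bigl(\frac2\pi\Bigr)^{n/2}\,\prod_{k=0}^{n-1}\frac{k!}{(2k+1)!}
\ \text{ for }B_n,\qquad
\prod_{k=0}^{n-1}
 \frac{k!\,\Gamma((k+1)/2)}{\sqrt\pi\,(2k)!\,\Gamma(1+k/2)}
\ \text{ for }D_n.
\]
\end{thm}

\begin{proof}
We repeat the argument for $A_{n-1}$ with different random variables.
Fix $a>0$, let $Y_0,Y_1,\ldots$ be independent with density
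$r^{a-1}e^{-r}/\Gamma(a)$ on $r>0$, and put $Y=(Y_1,\ldots,Y_n)$.
Replace each $G_i$ by $\log Y_i$ in the definitions of $u_n$, $c_n$, $Q$
and $f$, and mark the results with a tilde.  The density
$p(z)=\exp(az-e^z)/\Gamma(a)$ of $\log Y_i$ has integrable derivatives
of all orders, so the antisymmetric function $\tilde u_n$ is smooth.
The proof of Lemma~\ref{add} used only that the $G_i$ are independent
with a common density.  Thus \eqref{near} and~\eqref{far} still hold.

By convolution, $\tilde Q'$ is a constant multiple of
$e^{ay}(1+e^y)^{-2a}$, and so of $q(y)=\cosh^{-2a}(y/2)$.  Put
$\tau=2\tanh(y/2)$.  Then $q'=-a\tau q/2$ and $\tau'=1-\tau^2/4$.  It
follows from~\eqref{far} that $\tilde f(\infty)=\tilde c_n$, and that
$\tilde f'$ is $q$ times a polynomial in $\tau$ of degree at most $n-1$.
Since $\tau\sim y$ at $0$, formula~\eqref{near} forces
$\tilde f'=n\,\tilde c_{n+1}\tau^{n-1}q$.  Integrating, with $r=\tau/2$,
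gives
\begin{align*}
\tilde c_n
 &=n\,2^n\,\tilde c_{n+1}\int_0^1r^{n-1}(1-r^2)^{a-1}\,dr\\
 &=\frac{2^n\,\Gamma(1+n/2)\,\Gamma(a)}{\Gamma(a+n/2)}\,\tilde c_{n+1}.
\end{align*}

On the other hand, the formula for $p$ shows that, for $x$ near $0$,
\[
\tilde u_n(x)=e^{-a(x_1+\cdots+x_n)}\,
 \E\bigl[s_n(Y)\,e^{v\cdot Y}\bigr],\qquad v_i=1-e^{-x_i}.
\]
The expectation is antisymmetric in $v$, and $v_i=x_i+O(x_i^2)$.  So
Lemma~\ref{taylor} and the averaging used in~\eqref{moment} give
$\tilde c_n=\E|\Delta_n(Y)|/\prod_{k=1}^nk!$.  Solving the recursion
from $\tilde c_1=1$, we obtain
\begin{equation}\label{gamma}
M(a):=\E|\Delta_n(2Y)|
 =n!\prod_{k=0}^{n-1}\frac{k!\,\Gamma(a+k/2)}{\Gamma(a)\,\Gamma(1+k/2)}.
\end{equation}

Finally, return to the normal variables.  The substitution
$r_i=z_i^2/2$ in the Gaussian integral shows that $\E|h(G)|$ is
$(2/\pi)^{n/2}M(1)$ for $B_n$, and $M(1/2)$ for $D_n$.
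By~\eqref{moment}, $c=\E|h(G)|/(n!\,\rho!)$, and~\eqref{gamma} gives the
stated values.
\end{proof}

For example, the constant for $D_2$ is $1/\pi=c_2^2$, and that for $D_3$
is $1/(24\pi)=c_4$, as the isomorphisms $D_2\cong A_1\times A_1$ and
$D_3\cong A_3$ require.  (The $D_n$ constant displayed in the preprint
of~\cite{grabiner} fails the first of these checks.)

\section{Open problems}

The argument for~\eqref{asymp} applies to every finite Coxeter group,
with $h$ the product of the positive roots and $c\,h$ the part of $u$ of
degree $m$.  The constant can then be found from the Macdonald--Mehta
integral; see~\cite{etingof,FW}.  Can the argument of
Section~\ref{constsec}, carried out along an edge of the chamber, replace
that integral for the exceptional groups?

Our proof also gives an exact distribution.  For $y>0$ and
$x_1>\cdots>x_n$, Lemma~\ref{taylor} and the formula for $f'$ show that
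\[
\lim_{\epsilon\downarrow0}\frac{u_{n+1}(y,\epsilon x)}{u_n(\epsilon x)}
 =\frac{f(y)}{c_n}=\Prob\bigl(\sqrt2\,|G|\le y\bigr).
\]
The left side is the chance that a free particle started at $y$ avoids,
up to time 1, a group of $n$ particles started at $0$ and conditioned
not to collide up to that time.  Is there a construction on paths which
explains why the length of an $n$-dimensional normal vector appears?

\end{document}
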